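\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{conjA}[theoremA]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{On almost simple groups with the same character table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nonisomorphic finite groups form a \emph{Brauer pair} if they have the same character table and the same power maps. It is proved that Brauer pairs exist among almost simple groups. Moreover, for every prime $p$ there are arbitrarily large families of almost simple groups, with a common socle of Lie type in characteristic~$p$, in which any two members form a Brauer pair. Hence element orders, conjugacy class sizes and character degrees do not determine an almost simple group, even when they are taken together and with multiplicities. This refutes, in a strong form, a conjecture of Vasil$'$ev. For every simple linear group $S$ of prime dimension at least~$5$, we find the largest number of groups with socle $S$ that can share a character table.
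\end{abstract}

\section*{Introduction}

Finite groups $G$ and $H$ have \emph{the same character table} if there is a bijection $\beta$ from the conjugacy classes of $G$ to those of $H$ such that $\chi\mapsto\chi\circ\beta$ is a bijection from $\Irr(H)$ to $\Irr(G)$. They have \emph{the same character table and power maps} if $\beta$ can also be chosen to commute with taking $m$th powers for every integer~$m$. In 1963 R.~Brauer \cite[Problem~4]{Br} asked whether the latter condition forces $G$ and $H$ to be isomorphic, and nonisomorphic groups satisfying it are now called a \emph{Brauer pair}. The first Brauer pairs were found by E.C.~Dade~\cite{Dade}, and A.~Nenciu~\cite{Nen} constructed arbitrarily large families. These examples are groups of prime power order.

For groups close to simple, much less information is often sufficient.

\begin{theoremA}\label{t:A}
If $L$ is a finite quasisimple group and a finite group $G$ has the same multiset of irreducible character degrees as $L$, then $G\simeq L$.
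\end{theoremA}

The proof of this theorem was finished in~\cite{BNOT}. A simple group is also determined by its order together with either the set of its element orders~\cite{VGM} or the set of its class sizes~\cite{GV}.

Does anything of this kind hold for \emph{almost simple} groups, that is, for groups $G$ with $S\leqslant G\leqslant\Aut S$ for a nonabelian simple group~$S$? The symmetric groups are determined by their character tables by a theorem of H.~Nagao~\cite{Nag}. The analogue of Theorem~\ref{t:A} is known for several further families, including all groups with socle $PSL_2(q)$. These results are surveyed by A.V.~Vasil$'$ev in~\cite{Vas}. He asks which groups related to simple groups are determined by their element orders, class sizes or character degrees \cite[Problem~3.1]{Vas}. He also proposes the following \cite[Conjecture~3.8]{Vas}. Here a group is almost quasisimple if it has a quasisimple normal subgroup containing its own centralizer, so almost simple groups are included.

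\begin{conjA}\label{c:B}
With finitely many exceptions, an almost quasisimple group is determined among finite groups by its order, the number of its involutions and the set of its element orders.
\end{conjA}

In the negative direction, J.G.~Thompson observed that a group $PSL_3(4).2$ and the group $2^4\rtimes A_7$ have equally many elements of each order (see~\cite{Vas}). The result closest to ours is due to F.~Bian and Y.~Yang~\cite{BY}, who recently found nonisomorphic almost simple groups with the same multiset of character degrees. We show that even the whole character table with its power maps is not enough.

\begin{theorem}\label{t:many}
For every prime $p$ and every positive integer $n$, there are a simple linear group $S$ over a field of characteristic $p$ and $n$ pairwise nonisomorphic almost simple groups with socle $S$ that have the same character table and power maps. These groups act faithfully and doubly transitively on one set, and elements of corresponding classes have the same cycle type.
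\end{theorem}

In particular, these groups have the same multisets of element orders, of class sizes and of character degrees, so Conjecture~\ref{c:B} is false.

\begin{rem}
Taken literally, Conjecture~\ref{c:B} already fails for the pairs $SL_m(q)$, $PGL_m(q)$ with $m$ odd and $(m,q-1)>1$ that are listed in~\cite{Vas} as having equal orders and equal sets of element orders. Indeed, both groups have as many involutions as $PSL_m(q)$. These pairs are separated by their class sizes, so one might hope to repair the conjecture by adding invariants or by restricting it to almost simple groups. Theorem~\ref{t:many} shows that no invariants computable from the character table and power maps can repair it, even for almost simple groups and even if a bounded number of groups is allowed in place of one.
\end{rem}

For linear groups of prime dimension we can say exactly when the phenomenon occurs and how large it is. We write $L_\ell(q)$ for $PSL_\ell(q)$. Given a finite group $G$, let $c(G)$ be the number of isomorphism types of finite groups having the same character table as~$G$.

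\begin{theorem}\label{t:exact}
Let $S=L_\ell(q)$, where $\ell\geqslant5$ is a prime and $q=p^f$ for a prime~$p$. If $\ell$ divides both $q-1$ and $f$, let $\kappa$ be the index of $\langle-1,p\rangle$ in $\FF_\ell^*$. Otherwise let $\kappa=1$. Then the maximum of $c(G)$ over the almost simple groups $G$ with socle $S$ is equal to~$\kappa$.
\end{theorem}

Both theorems are deduced in the last section from an explicit construction.

\begin{theorem}\label{t:main}
Let $\ell$ be an odd prime, let $q_0$ be a power of a prime $p$ with $q_0\equiv1\pmod\ell$, and let $S=L_\ell(q_0^\ell)$. Let $\delta$ be a diagonal automorphism of $S$ that is not inner, and let $\sigma$ be the field automorphism raising matrix entries to the power~$q_0$. For $j\in\FF_\ell^*$, put $G_j=\langle S,\delta\sigma^j\rangle$. Then the following hold:

\emph{(i)} all the groups $G_j$ have the same character table and power maps;

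\emph{(ii)} $G_i\simeq G_j$ if and only if $i/j$ lies in the subgroup $\langle-1,p\rangle$ of $\FF_\ell^*$.
\end{theorem}

For instance, two groups of the form $L_5(11^5).5$ constitute a Brauer pair. Linear groups of composite dimension and unitary groups are not treated here.

The proof of Theorem~\ref{t:main} does not require the character table of~$S$. Its main tool is T.~Shintani's theorem~\cite{Shin}, which expresses character values of $GL_\ell(q_0^\ell)\rtimes\langle\sigma\rangle$ on the nontrivial cosets through characters of $GL_\ell(q_0)$. We combine the Shintani norm with a corrected determinant to label the classes of $G_j$ outside~$S$. In these labels neither the characters nor the power maps depend on~$j$.

\section{Preliminaries: classes and automorphisms of linear groups}\label{s:linear}

Throughout the paper, $\ell$ is an odd prime, $q=p^f$ for a prime $p$, and $F=\FF_q$. We put $X=GL_\ell(q)$, $S=L_\ell(q)$ and $d=(\ell,q-1)$. The group $Z$ of scalar matrices in $X$ is identified with~$F^*$.

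Let $\varphi$ be the automorphism raising matrix entries to the power $p$, let $\tau$ be the inverse-transpose automorphism, and let $\delta$ generate $PGL_\ell(q)$ modulo~$S$. Using the same letters for their images in $\Out S$, we have
\begin{equation}\label{eq:out}
\Out S=\langle\delta\rangle\rtimes(\langle\varphi\rangle\times\langle\tau\rangle),\qquad
\varphi\delta\varphi^{-1}=\delta^p,\quad \tau\delta\tau^{-1}=\delta^{-1},
\end{equation}
where $\delta$, $\varphi$ and $\tau$ have orders $d$, $f$ and $2$ \cite[Proposition~2.2.3]{KL}. An isomorphism between two almost simple groups with socle $S$ is conjugation by the automorphism that it induces on~$S$. Hence two such groups are isomorphic if and only if their images in $\Out S$ are conjugate.

By a \emph{single block} over a field $E$ we mean a matrix similar to one Jordan block with eigenvalue in~$E$.

\begin{lemma}\label{l:det}
Let $E$ be a finite field and $y\in GL_\ell(E)$. The determinant maps the centralizer of $y$ in $GL_\ell(E)$ onto $(E^*)^\ell$ if $y$ is a single block, and onto $E^*$ otherwise.
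\end{lemma}

\begin{proof}
If $y$ is a single block, then its centralizer consists of the invertible polynomials in $y$, and the assertion is clear. In general, the natural module is a direct sum of modules $E[t]/(h_i^{m_i})$ with irreducible polynomials~$h_i$. Multiplication by a unit $u$ of $E[t]/(h_i^{m_i})$ commutes with $y$. Its determinant is the $m_i$th power of the norm of $u$ modulo~$h_i$. Norms of finite fields are surjective, so the image of the centralizer contains $(E^*)^m$, where $m$ is the greatest common divisor of the~$m_i$. Since $\sum m_i\deg h_i=\ell$ is a prime, either $m=1$ or $y$ is a single block.
\end{proof}

The images in $S$ of unipotent single blocks are called \emph{regular unipotent} elements.

\begin{lemma}\label{l:classesS}
The regular unipotent elements form $d$ conjugacy classes of $S$. The subgroup $\langle\delta\rangle$ of $\Out S$ permutes them regularly, and one of them is fixed by both $\varphi$ and~$\tau$. Every other class of $S$ is fixed by~$\delta$.
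\end{lemma}

\begin{proof}
If $x\in SL_\ell(q)$ is not a single block, then $X=SL_\ell(q)C_X(x)$ by Lemma~\ref{l:det}, so $\delta$ fixes the class of~$x$. If $x$ is a single block, then its image in $S$ is regular unipotent.

Let $u$ be the upper triangular unipotent Jordan block. It is not conjugate to $zu$ for $1\neq z\in Z$. Hence its centralizer in $PGL_\ell(q)$ is the image of $C_X(u)$, which lies in $S$ by Lemma~\ref{l:det}. So the $PGL_\ell(q)$-class of $u$ splits into $d$ classes of $S$, permuted regularly by~$\langle\delta\rangle$.

Clearly $\varphi(u)=u$. Conjugating $\tau(u)$ by the antidiagonal matrix with alternating entries $\pm1$, we get an upper unitriangular matrix $v$ with all superdiagonal entries equal to~$1$. Passing to the basis $(v-1)^ie_\ell$, $0\leqslant i<\ell$, shows that $v$ is conjugate to $u$ by a unitriangular matrix. Thus $\tau(u)$ and $u$ are conjugate by a matrix of determinant $\pm1$. Since $\ell$ is odd, they are conjugate in $SL_\ell(q)$.
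\end{proof}

\section{Preliminaries: Shintani descent}\label{s:shintani}

In Sections~\ref{s:shintani}--\ref{s:characters} we assume that $q=q_0^\ell$. Put $F_0=\FF_{q_0}$ and $X_0=GL_\ell(q_0)$, and let $N\colon F^*\to F_0^*$ be the norm. The letter $\sigma$ denotes the automorphism $t\mapsto t^{q_0}$ of $F$ and also the automorphism $\varphi^{f/\ell}$ of~$X$. Put
$$\Gamma=X\rtimes\langle\sigma\rangle,\qquad \sigma x\sigma^{-1}=\sigma(x).$$

The next lemma goes back to~\cite{Shin}. We give a proof that covers all nontrivial cosets of $X$ at once.

\begin{lemma}\label{l:norm}
Let $k\not\equiv0\pmod\ell$. For $g\in X\sigma^k$, the elements of $X_0$ conjugate to $g^\ell$ in $X$ form one conjugacy class $\Sh(g)$ of~$X_0$. The map $\Sh$ induces a bijection from the $X$-classes in $X\sigma^k$ to the classes of~$X_0$. If $y\in\Sh(g)$, then $C_X(g)$ is conjugate in $X$ to $C_{X_0}(y)$.
\end{lemma}

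\begin{proof}
Let $y\in X_0$. The commutative algebra $F[y]=F\otimes_{F_0}F_0[y]$ is $\sigma$-invariant, and the map $b\mapsto b\sigma(b)\cdots\sigma^{\ell-1}(b)$ sends $F[y]^*$ onto $F_0[y]^*$. Modulo the radical this follows from the surjectivity of norms of finite fields, and on the successive quotients of the powers of the radical it follows from the surjectivity of the trace. Choose $b\in F[y]^*$ that is sent to $y$, and put $g_y=b\sigma^k$. Then $g_y^\ell=y$.

An element of $X$ commuting with $g_y$ commutes with $y$, hence with $b$, and hence with $\sigma^k$. It follows that $C_X(g_y)=C_{X_0}(y)$. Matrices over $F_0$ that are similar over $F$ are similar over~$F_0$. Therefore, as $y$ runs over class representatives of $X_0$, the elements $g_y$ lie in distinct $X$-classes. The sizes of these classes add up to $|X|\sum_y|C_{X_0}(y)|^{-1}=|X|$, so they exhaust $X\sigma^k$.
\end{proof}

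For $g=x\sigma^k\in\Gamma\setminus X$, $z\in Z$ and $m$ coprime to $\ell$, the definition gives
\begin{equation}\label{eq:sh}
\det\Sh(g)=N(\det x),\quad \Sh(zg)=N(z)\Sh(g),\quad \Sh(g^m)=\Sh(g)^m.
\end{equation}
Here the $m$th power of a class is the class of the $m$th powers of its elements.

\begin{lemma}[Shintani]\label{l:shintani}
Let $\chi\in\Irr(X)$ be $\sigma$-invariant. There are an extension $\widehat\chi$ of $\chi$ to $\Gamma$, a character $\chi_0\in\Irr(X_0)$ and a sign $\varepsilon=\pm1$ such that
$$\widehat\chi(g)=\varepsilon\chi_0(\Sh(g))\quad\text{for all }g\in\Gamma\setminus X.$$
\end{lemma}

\begin{proof}
The existence of $\widehat\chi$, $\chi_0$ and $\varepsilon$ satisfying this identity on the coset $X\sigma$ is \cite[Theorem~1]{Shin}. Every element of $\Gamma\setminus X$ has the form $g^m$ with $g\in X\sigma$ and $m$ coprime to $|\Gamma|$. Apply to the identity for $g$ the Galois automorphism raising $|\Gamma|$th roots of unity to the power~$m$. This gives $\widehat\chi(g^m)=\varepsilon\chi_0(\Sh(g)^m)$, and it remains to use~(\ref{eq:sh}).
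\end{proof}

The group $\Gamma$ acts on $F^\ell$ by semilinear maps, and so it permutes the one-dimensional subspaces, which we call \emph{points}.

\begin{lemma}\label{l:points}
Let $g\in\Gamma\setminus X$ and $y\in\Sh(g)$. The number of points of $F^\ell$ fixed by $g$ is equal to the number of points of $F_0^\ell$ fixed by~$y$.
\end{lemma}

\begin{proof}
We may assume that $g^\ell=y$. If $gv=\mu v$, then $yv=N(\mu)v$. So every fixed point lies in an eigenspace $W$ of $y$ for some eigenvalue $\eta\in F_0^*$, and such an eigenspace is $g$-invariant. Choose $\mu\in F^*$ with $N(\mu)=\eta$. The semilinear map $\mu^{-1}g$ has order $\ell$ on $W$ and fixes the same points as~$g$. By Galois descent, its fixed vectors in $W$ form an $F_0$-space $W_0$ of dimension $\dim_FW$, and its fixed points in $W$ correspond bijectively to the points of~$W_0$. Summing over $\eta$ gives the result.
\end{proof}

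\section{Proof: conjugacy classes and power maps}\label{s:classes}

This section and the next one contain the proof of Theorem~\ref{t:main}, so we now also assume that $q_0\equiv1\pmod\ell$. Then $d=\ell$, and $\sigma$ is central in $\Out S$ by~(\ref{eq:out}).

Let $T$ be the Sylow $\ell$-subgroup of $F^*$, and write $t_\ell$ for the $\ell$-part of an element $t\in F^*$. Fix $\zeta\in F_0^*$ of order~$\ell$. Since $\ell$ is odd, the number $(q-1)/(q_0-1)$ is divisible by $\ell$ but not by~$\ell^2$. Hence the kernel of $N$ on $T$ is $\langle\zeta\rangle$, and the formula
$$(t_\ell)^{q_0-1}=\zeta^{a(t)}$$
defines a homomorphism $a$ from $F^*$ onto the additive group~$\FF_\ell$. Its kernel is $(F^*)^\ell$ and contains~$F_0^*$. We have $a\circ\sigma=a$ and
\begin{equation}\label{eq:sigmaT}
\sigma^k(t)=t\zeta^{ka(t)}\quad\text{for }t\in T.
\end{equation}
Since $N$ is surjective, $a(t)\neq0$ if and only if $N(t)$ is not an $\ell$th power in~$F_0$.

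The map $x\sigma^k\mapsto(a(\det x),k)$ is a homomorphism from $\Gamma$ onto $\FF_\ell^2$ with kernel $K=Z\cdot SL_\ell(q)$. We identify $\Gamma/Z$ with a subgroup of $\Aut S$, so that $K/Z=S$. Replacing $\zeta$ by a suitable power, we may assume that $\delta$ is induced by a matrix $x$ with $a(\det x)=1$. Then $G_j=\Gamma_j/Z$, where
$$\Gamma_j=\{x\sigma^k\mid k\equiv j\,a(\det x)\pmod\ell\}.$$
The group $\Gamma_j$ is normal in $\Gamma$. Furthermore, $\Gamma_j\cap X=K$ and $|G_j:S|=\ell$.

We first deal with the socle.

\begin{prop}\label{p:inside}
For every $j\in\FF_\ell^*$, the groups $G_j$ and $\Gamma$ have the same orbits on the conjugacy classes of $S$, and the same orbits on $\Irr(S)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:classesS}, $\sigma$ fixes one regular unipotent class. It commutes with $\delta$ in $\Out S$, so it fixes all of them. Thus these classes form one orbit both for $\langle\delta\sigma^j\rangle$ and for $\langle\delta,\sigma\rangle$. On the remaining classes $\delta$ acts trivially, so the orbits of both groups are those of~$\langle\sigma\rangle$.

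By Brauer's permutation lemma \cite[Corollary~6.33]{Is}, a group of automorphisms of $S$ has as many orbits on $\Irr(S)$ as on the classes of~$S$. Hence $G_j$ and $\Gamma$ have equally many orbits on $\Irr(S)$. Since $G_j\leqslant\Gamma/Z$, the orbits coincide.
\end{proof}

To describe the classes outside $S$ we need a substitute for the determinant. Define $D\colon\Gamma\to T$ by
$$D(x\sigma^k)=(\det x)_\ell\,\zeta^{-k\,a(\det x)/2},$$
where the exponent is computed in~$\FF_\ell$. The correction factor is the half-commutator used by R.~Baer~\cite{Baer} for groups of class two. Note that
\begin{equation}\label{eq:D}
a(D(x\sigma^k))=a(\det x),\qquad N(D(x\sigma^k))=N(\det x)_\ell.
\end{equation}

\begin{lemma}\label{l:D}
The restrictions of $D$ to $X$ and to each $\Gamma_j$ are homomorphisms.
\end{lemma}

\begin{proof}
For $i=1,2$, let $g_i=x_i\sigma^{k_i}$ and $a_i=a(\det x_i)$. Then $g_1g_2=x_1\sigma^{k_1}(x_2)\sigma^{k_1+k_2}$, and (\ref{eq:sigmaT}) gives
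\begin{align*}
D(g_1g_2)&=(\det x_1)_\ell(\det x_2)_\ell\,\zeta^{k_1a_2-(k_1+k_2)(a_1+a_2)/2}\\
&=D(g_1)D(g_2)\,\zeta^{(k_1a_2-k_2a_1)/2}.
\end{align*}
The last exponent vanishes if $k_1=k_2=0$, and also if $k_1=ja_1$ and $k_2=ja_2$.
\end{proof}

Let $\Pi$ be the set of pairs $(Y,t)$, where $Y$ is a conjugacy class of $X_0$ and $t\in T$ satisfies
$$a(t)\neq0,\qquad N(t)=(\det Y)_\ell.$$
The group $Z$ acts on $\Pi$ by the rule
$$z\cdot(Y,t)=(N(z)Y,\,(z_\ell)^\ell\,t).$$
Neither $\Pi$ nor this action involves~$j$. For $g\in\Gamma_j\setminus K$, put
$$I(g)=(\Sh(g),D(g)).$$
By (\ref{eq:sh}), (\ref{eq:D}) and Lemma~\ref{l:D}, we have $I(g)\in\Pi$ and $I(zg)=z\cdot I(g)$ for $z\in Z$.

\begin{prop}\label{p:outside}
For every $j\in\FF_\ell^*$, the map $I\colon\Gamma_j\setminus K\to\Pi$ is surjective. It induces a bijection from the conjugacy classes of $G_j$ outside $S$ to the orbits of $Z$ on~$\Pi$.
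\end{prop}

\begin{proof}
Let $(Y,t)\in\Pi$ and put $k=ja(t)$. By Lemma~\ref{l:norm}, there is $g=x\sigma^k$ with $\Sh(g)=Y$. Then $N(D(g))=N(t)$, so $D(g)\in t\langle\zeta\rangle$. It follows that $a(\det x)=a(t)$ and $g\in\Gamma_j\setminus K$. For $h\in X$, we have
\begin{equation}\label{eq:conj}
hgh^{-1}=hx\sigma^k(h)^{-1}\sigma^k,
\end{equation}
and therefore $D(hgh^{-1})=D(g)\zeta^{-ka(\det h)}$. Since $k\neq0$ in $\FF_\ell$, we can choose $h$ with $D(hgh^{-1})=t$. The element $hgh^{-1}$ lies in $\Gamma_j$ and is mapped to $(Y,t)$. Thus $I$ is surjective.

If $g\in\Gamma_j\setminus K$, then $\Gamma_j=K\langle g\rangle$, so the $\Gamma_j$-class of $g$ is its $K$-class. Both $\Sh$ and $D$ are constant on it. Hence $I$ induces a surjection from the classes of $G_j$ outside $S$ to the $Z$-orbits on~$\Pi$.

It remains to prove injectivity. Let $g=x\sigma^k$ and $g'=x'\sigma^{k'}$ be elements of $\Gamma_j\setminus K$ such that $I(g)$ and $I(g')$ lie in one orbit. Multiplying $g$ by a scalar, we may assume that $I(g)=I(g')$. Then $a(\det x)=a(\det x')$ by~(\ref{eq:D}), so we may take $k=k'$, and then $(\det x)_\ell=(\det x')_\ell$. Also $N(\det x)=N(\det x')$ by~(\ref{eq:sh}). Thus $\det x'/\det x$ has norm $1$ and order coprime to $\ell$, so it equals $z^\ell$ for one of its own powers~$z$. Replacing $g$ by $zg$ does not change $I(g)$ and gives $\det x=\det x'$.

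By Lemma~\ref{l:norm}, $g'=hgh^{-1}$ for some $h\in X$. Comparing determinants in~(\ref{eq:conj}), we see that $\det h\in F_0^*$. Let $y\in\Sh(g)$. Its determinant $N(\det x)$ is not an $\ell$th power in $F_0$, so $y$ is not a single block over~$F_0$. By Lemmas~\ref{l:det} and~\ref{l:norm}, the determinant maps $C_X(g)$ onto~$F_0^*$. Hence $h$ can be taken in $SL_\ell(q)$, and the images of $g$ and $g'$ in $G_j$ are conjugate.
\end{proof}

Fix $i,j\in\FF_\ell^*$. We define a bijection $\beta$ from the classes of $G_i$ to those of~$G_j$. By Proposition~\ref{p:inside}, the classes of the two groups lying in $S$ are the same subsets of $S$, and we let $\beta$ fix them. A class of $G_i$ outside $S$ is sent to the class of $G_j$ that corresponds to the same $Z$-orbit on~$\Pi$. By Proposition~\ref{p:outside}, two corresponding classes outside $S$ have representatives
\begin{equation}\label{eq:reps}
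g\in\Gamma_i\setminus K\quad\text{and}\quad g'\in\Gamma_j\setminus K\quad\text{with}\quad I(g)=I(g').
\end{equation}

\begin{prop}\label{p:powers}
The bijection $\beta$ commutes with all power maps.
\end{prop}

\begin{proof}
This is clear for the classes in~$S$. Let $g$ and $g'$ be as in~(\ref{eq:reps}), and let $m$ be an integer. If $\ell$ does not divide $m$, then by (\ref{eq:sh}) and Lemma~\ref{l:D},
$$I(g^m)=(\Sh(g)^m,D(g)^m)=I((g')^m).$$
Suppose that $\ell$ divides~$m$. Since $\Sh(g)=\Sh(g')$, the elements $g^\ell$ and $(g')^\ell$ of $K$ are conjugate in $X$, and so are $g^m$ and $(g')^m$. By Proposition~\ref{p:inside}, their images in $S$ lie in one class of $G_i$, and $\beta$ fixes this class.
\end{proof}

\section{Proof: irreducible characters}\label{s:characters}

\begin{prop}\label{p:extension}
Let $\theta\in\Irr(S)$ be $\Gamma$-invariant. There is a function $\psi_\theta\colon\Pi\to\mathbb{C}$ with the following property. For every $j\in\FF_\ell^*$, the character $\theta$ has an extension $\theta_j$ to $G_j$ such that
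$$\theta_j(gZ)=\psi_\theta(I(g))\quad\text{for all }g\in\Gamma_j\setminus K.$$
\end{prop}

\begin{proof}
Since $PGL_\ell(q)/S$ is cyclic, $\theta$ extends to $PGL_\ell(q)$ \cite[Corollary~11.22]{Is}. Let $\chi_1$ be such an extension, regarded as a character of~$X$. Then $\chi_1\circ\sigma$ is another one. By Gallagher's theorem \cite[Corollary~6.17]{Is}, there is $\eta\in\mathbb{C}$ with $\eta^\ell=1$ such that
$$\chi_1(\sigma(x))=\eta^{a(\det x)}\chi_1(x)\quad\text{for all }x\in X.$$
Choose a linear character $\lambda$ of $T$ with $\lambda(\zeta)=\eta^{-1}$, and define $\chi\in\Irr(X)$ by $\chi(x)=\chi_1(x)\lambda(D(x))$. By~(\ref{eq:sigmaT}),
$$\lambda(D(\sigma(x)))=\eta^{-a(\det x)}\lambda(D(x)),$$
so $\chi$ is $\sigma$-invariant. Take $\widehat\chi$, $\chi_0$ and $\varepsilon$ as in Lemma~\ref{l:shintani}, and put
$$\psi_\theta(Y,t)=\varepsilon\chi_0(Y)\lambda(t)^{-1}.$$
None of these choices involves~$j$.

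By Lemma~\ref{l:D}, the function $\lambda\circ D$ is a linear character of~$\Gamma_j$. Hence
$$g\mapsto\widehat\chi(g)\lambda(D(g))^{-1}$$
is a character of~$\Gamma_j$. On $K$ it coincides with $\chi_1$, that is, with the inflation of~$\theta$. So its kernel contains $Z$, and it defines an extension $\theta_j$ of $\theta$ to~$G_j$. Since $\Gamma_j\setminus K\subseteq\Gamma\setminus X$, Lemma~\ref{l:shintani} gives the required values.
\end{proof}

We can now finish the proof of Theorem~\ref{t:main}. The index $|G_j:S|=\ell$ is a prime. By Clifford theory and Propositions~\ref{p:inside} and~\ref{p:extension}, the following list contains every irreducible character of $G_j$ exactly once.

(a) For each orbit $O$ of $\Gamma$ on $\Irr(S)$ with $|O|>1$, there is the character induced from any member of~$O$. It equals $\sum_{\theta\in O}\theta$ on $S$ and vanishes outside~$S$.

(b) For each $\Gamma$-invariant $\theta\in\Irr(S)$ and each $\rho\in\mathbb{C}$ with $\rho^\ell=1$, there is the product of $\theta_j$ and the linear character $gZ\mapsto\rho^{a(D(g))}$ of $G_j/S$. It equals $\theta$ on $S$, and it takes the value $\rho^{a(t)}\psi_\theta(Y,t)$ at $gZ$ whenever $I(g)=(Y,t)$.

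Neither the index sets nor the values in this list depend on~$j$. In view of~(\ref{eq:reps}), composition with $\beta$ is therefore a bijection from $\Irr(G_j)$ to $\Irr(G_i)$. Together with Proposition~\ref{p:powers}, this proves~(i).

By~(\ref{eq:out}), the conjugates of $\langle\delta\sigma^i\rangle$ in $\Out S$ are the subgroups $\langle\delta^u\sigma^i\rangle=\langle\delta\sigma^{i/u}\rangle$, where $u$ runs over $\langle-1,p\rangle\leqslant\FF_\ell^*$. The subgroups $\langle\delta\sigma^j\rangle$ with $j\in\FF_\ell^*$ are pairwise distinct, so (ii) follows. Theorem~\ref{t:main} is proved.

\section{Proof of Theorems~\ref{t:many} and~\ref{t:exact}}

We begin with Theorem~\ref{t:many}. Choose a prime $\ell\geqslant5$ different from $p$ that splits completely in the splitting field of $(t^{2n}-1)(t^n-p)$ over~$\mathbb{Q}$ and does not divide~$n$. Then $\ell\equiv1\pmod{2n}$, and both $-1$ and $p$ are $n$th powers modulo~$\ell$. So $\langle-1,p\rangle$ has index at least $n$ in~$\FF_\ell^*$. Theorem~\ref{t:main} with $q_0=p^{\ell-1}$ provides $n$ pairwise nonisomorphic groups $G_j$ with the same character table and power maps.

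These groups lie between $S$ and $P\Gamma L_\ell(q)$, so they act faithfully and doubly transitively on the points of~$F^\ell$. By (\ref{eq:reps}) and Lemma~\ref{l:points}, elements of corresponding classes fix equally many points. By Proposition~\ref{p:powers}, the same holds for their $m$th powers for every~$m$. Hence these elements have the same cycle type, and Theorem~\ref{t:many} is proved.

\smallskip

We turn to Theorem~\ref{t:exact}. From now on $\ell\geqslant5$, and $q=p^f$ is arbitrary. Let $G$ be an almost simple group with socle $S=L_\ell(q)$, and let $H$ have the same character table as~$G$.

The corresponding bijection of classes preserves class sizes and matches the normal subgroups. It commutes with the $m$th power map for $m$ coprime to $|G|$, because this map is given by Galois conjugation of the columns of the table. By a theorem of G.~Higman \cite[Theorem~8.21]{Is}, it also preserves the set of primes dividing the order of an element.

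It follows that $H$ has a unique minimal normal subgroup, and its order is~$|S|$. By \cite[Theorem~6.1]{KLST}, two direct powers of finite simple groups that have equal orders are isomorphic, unless the simple groups are $A_8$ and $L_3(4)$, or $PSp_{2m}(u)$ and $\Omega_{2m+1}(u)$ with $m\geqslant3$ and $u$ odd. So we may assume that $H$ is almost simple with socle~$S$. Let $A=G/S$ and $B=H/S$, regarded as subgroups of $\Out S$. Let $\overline A$ and $\overline B$ be their projections to $\langle\varphi\rangle\times\langle\tau\rangle$.

\begin{lemma}\label{l:projection}
We have $\overline A=\overline B$.
\end{lemma}

\begin{proof}
Let $\varphi^k\tau^i\in\overline A$. Choose an integer $m$ congruent to $1$ modulo $p$ and to $(-1)^ip^k$ modulo the $p'$-part of $|G|\cdot|X|$. If $x\in SL_\ell(q)$ is semisimple, then $x^m$ and $\varphi^k\tau^i(x)$ have the same eigenvalues, so they are conjugate in $SL_\ell(q)$ by Lemma~\ref{l:det}. Since $\delta$ fixes the semisimple classes of $S$, every $p'$-element $s\in S$ is conjugate to $s^m$ in~$G$. By the properties listed above, the same is true in~$H$.

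Let $x\in SL_\ell(q)$ have eigenvalues $\xi,\xi^q,\ldots,\xi^{q^{\ell-1}}$, where $\xi$ has order $(q^\ell-1)/(q-1)$. Then there are $\varphi^{k'}\tau^{i'}\in\overline B$ and a scalar $z$ with $z^d=1$ such that $x^m$ is conjugate to $z\varphi^{k'}\tau^{i'}(x)$. Comparing the $d$th powers of the eigenvalues, we obtain
$$p^e\equiv(-1)^{i-i'}\pmod M,\qquad\text{where }M=\frac{q^\ell-1}{d(q-1)},$$
for some integer $e\equiv k-k'\pmod f$.

Since $p^{f\ell}\equiv1\pmod M$, we may assume that $|e|\leqslant f\ell/2$. The number $M$ divides $p^{|e|}-(-1)^{i-i'}$. On the other hand, $\ell\geqslant5$ gives
$$M>q^{\ell-2}>q^{\ell/2}+1\geqslant p^{|e|}+1.$$
Hence $e=0$ and $i\equiv i'\pmod2$. Thus $\varphi^k\tau^i\in\overline B$, and so $\overline A\leqslant\overline B$. The reverse inclusion holds by symmetry.
\end{proof}

\begin{lemma}\label{l:upper}
We have $c(G)\leqslant\kappa$.
\end{lemma}

\begin{proof}
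Since $|A|=|B|$, Lemma~\ref{l:projection} yields $A\cap\langle\delta\rangle=B\cap\langle\delta\rangle$. If $d=1$ or $\delta\in A$, then $A=B$ and $c(G)=1$. So we may assume that $d=\ell$ and that $A$ and $B$ are complements to $\langle\delta\rangle$ in $\langle\delta\rangle\rtimes\overline A$.

The group $H^1(\overline A,\langle\delta\rangle)$ vanishes if $\ell$ does not divide~$|\overline A|$. It also vanishes if $\overline A$ acts nontrivially on $\langle\delta\rangle$, because then a central element of $\overline A$ acts as a scalar different from~$1$. In both cases $A$ and $B$ are conjugate, and $c(G)=1$.

In the remaining case, $\ell$ divides $f$ and $\overline A$ centralizes~$\delta$. Then $\tau\notin\overline A$, so $\overline A$ is cyclic, say $\overline A=\langle\alpha\rangle$. The complements are the groups $A_b=\langle\delta^b\alpha\rangle$ with $b\in\FF_\ell$. Conjugation by $\varphi$ and $\tau$ multiplies $b$ by $p$ and $-1$. Hence the groups $A_b$ with $b\neq0$ fall into at most $\kappa$ conjugacy classes in~$\Out S$.

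It remains to show that the character table separates $b=0$ from $b\neq0$. A class of $p$-elements of $S$ that is not regular unipotent is determined by its Jordan form, so it is fixed by $\Out S$. By Lemma~\ref{l:classesS}, the element $\alpha$ fixes one of the $\ell$ regular unipotent classes, and it fixes all of them because it centralizes~$\delta$. Thus $A_b$ has $\ell$ orbits on these classes if $b=0$, and one orbit otherwise. The groups $G$ and $H$ have equally many classes of $p$-elements lying in $S$, so $A=A_0$ if and only if $B=A_0$.
\end{proof}

If $\kappa=1$, then Theorem~\ref{t:exact} follows from Lemma~\ref{l:upper}. If $\kappa>1$, then $\ell$ divides $f$ and $q-1$. Put $q_0=p^{f/\ell}$. By Fermat's little theorem, $q_0\equiv q\equiv1\pmod\ell$. Theorem~\ref{t:main} now gives $c(G_1)\geqslant\kappa$, so the bound of Lemma~\ref{l:upper} is attained. This completes the proof of Theorem~\ref{t:exact}.

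\end{document}
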